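\documentclass[11pt]{amsart}

\usepackage{amsfonts, amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Ff}{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[A short proof of effective birationality for sub-pairs]{A short proof of effective birationality for sub-pairs with real coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $\epsilon$-lc Fano type variety of dimension $d$, and suppose that $-(K_X+\sum_ib_iB_i)$ is big, where the $B_i$ are pseudo-effective Weil divisors and the $b_i$ lie in a fixed finite set of non-negative real numbers. Han and Liu proved that $|-mK_X-\sum_i\lceil mb_i\rceil B_i|$ and $|-mK_X-\sum_i\lfloor mb_i\rfloor B_i|$ define birational maps as soon as $m$ exceeds a uniform bound. We give a short proof of their theorem, which replaces the study of volumes in log bounded families with an inequality between intersection numbers on one curve. The argument also determines the infinite coefficient sets for which the theorem remains true.
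\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

All varieties in this paper are defined over $\mathbb C$.

Fano varieties of a given dimension with $\epsilon$-lc singularities form a bounded family. This is the Borisov-Alexeev-Borisov (BAB) conjecture, proved by Birkar. In terms of anti-pluricanonical systems it reads as follows (see Remark \ref{rem: forms of BAB}):

\begin{thm}[{cf. \cite[Theorem 1.1]{Bir21}}]\label{thm: BAB}
For any positive integer $d$ and positive real number $\epsilon$, there are positive integers $n=n(d,\epsilon)$ and $r=r(d,\epsilon)$ such that $-nK_F$ is a very ample Cartier divisor and $(-nK_F)^{\dim F}\leq r$ for every $\epsilon$-lc Fano variety $F$ of dimension at most $d$.
\end{thm}

For log pairs, one would like a similar control of the multiples of $\pm(K_X+B)$. Hacon, M\textsuperscript{c}Kernan and Xu established effective birationality for lc pairs of log general type with DCC coefficients \cite{HMX14}. On the Fano side, the case $B=0$ is \cite[Theorem 1.2]{Bir19}. Han and Liu showed that the statement fails for DCC coefficients, and they deduced from BAB that it holds for any finite set of real coefficients, even if $B$ is only pseudo-effective. Our purpose is to give a simpler proof of their theorem.

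\begin{thm}[{cf. \cite[Theorem 1.2]{HL20}}]\label{thm: main}
Fix a positive integer $d$, a positive real number $\epsilon$, and a finite set $\Gamma\subset[0,+\infty)$. There is a positive integer $m_0=m_0(d,\epsilon,\Gamma)$ with the following property. Suppose that
\begin{enumerate}
\item $X$ is a projective variety of dimension $d$ with a big boundary $\Delta$ such that $(X,\Delta)$ is $\epsilon$-lc and $K_X+\Delta\sim_{\Rr}0$,
\item $B=\sum_{i=1}^sb_iB_i$ for some $b_1,\dots,b_s\in\Gamma$ and some pseudo-effective Weil divisors $B_1,\dots,B_s$, and
\item $-(K_X+B)$ is big.
\end{enumerate}
Then $|-mK_X-\sum_{i=1}^sc_iB_i|$ defines a birational map for all integers $m\geq m_0$ and $c_i\leq\lceil mb_i\rceil$. If all $B_i\geq 0$, then so does $|\lfloor-m(K_X+B)\rfloor|$.
\end{thm}

The two linear systems of \cite{HL20} are given by $c_i=\lceil mb_i\rceil$ and $c_i=\lfloor mb_i\rfloor$. Our bound depends on $\Gamma$ in an explicit way. For a positive integer $k$, let
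\begin{equation}\label{eq: gap}
\eta_k(\Gamma):=\inf\Big\{a-\sum_{i=1}^j\gamma_i\ \Big|\ a\in\{1,\dots,k\},\ j\geq 0,\ \gamma_i\in\Gamma,\ \sum_{i=1}^j\gamma_i<a\Big\},
\end{equation}
where the $\gamma_i$ need not be distinct. With $n,r$ as in Theorem \ref{thm: BAB} and $\eta:=\eta_r(\Gamma)$, we show that one may take
\begin{equation}\label{eq: m0}
m_0=\Big\lceil\frac{r}{\eta}\Big((d+1)n+\frac{1}{\eta}\Big)\Big\rceil.
\end{equation}

The proof in \cite{HL20} has several stages. The $B_i$ are replaced with effective $\Qq$-divisors with bounded denominators, so that the pairs become log bounded. An argument with flat families shows that $\vol(-(K_X+B))$ takes finitely many values. A volume estimate then allows one to make the coefficients rational, and effective base-point-freeness on a minimal model settles one value of $m$. Potentially birational divisors are used to reach all large $m$, separately for the two roundings.

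We bypass these stages by means of two short lemmas, in which $X$ is $\Qq$-factorial.
\begin{itemize}
\item If a divisor is not pseudo-effective, then this is detected by a moving curve in the smooth locus of a Mori fiber space, and the anticanonical degree of this curve is at most $r$ (Lemma \ref{lem: test}).
\item If $L$ is a Weil divisor and $L+(d+1)nK_X$ is pseudo-effective, then $|L|$ defines a birational map (Lemma \ref{lem: birational}).
\end{itemize}
On a curve as in the first lemma, $-K_X$ and the $B_i$ have non-negative \emph{integer} degrees. So the degree of $-(K_X+B)$, being positive, is at least $\eta$. The rounding error has degree at most $r/\eta$ whatever $m$ is, and hence the second lemma applies for every $m\geq m_0$. Besides Theorem \ref{thm: BAB}, which involves no boundary, we only need the MMP on Fano type varieties and Nadel vanishing. The proof in \cite{HL20} relies on these tools as well.

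\medskip

Han and Liu derive Theorem \ref{thm: main} from a version in which a lower bound on the volume replaces the finiteness of $\Gamma$. We do not need this version, but it also follows quickly from Lemma \ref{lem: birational}, so we include a proof.

\begin{thm}[{\cite[Theorem 1.3]{HL20}}]\label{thm: volume}
Fix a positive integer $d$ and positive real numbers $\epsilon,v,\delta$. There are positive integers $m_1=m_1(d,\epsilon,v)$ and $m_2=m_2(d,\epsilon,v,\delta)$ with the following property. Let $X$ be as in Theorem \ref{thm: main}(1), and let $B$ be a pseudo-effective $\Rr$-divisor with $\vol(-(K_X+B))\geq v$. Then
\begin{enumerate}
\item $|\lceil-m(K_X+B)\rceil|$ defines a birational map for all integers $m\geq m_1$.
\end{enumerate}
If moreover $B=\sum_{i=1}^sb_iB_i$ with pseudo-effective Weil divisors $B_i$, then
\begin{enumerate}
\setcounter{enumi}{1}
\item $|-mK_X-\sum_{i=1}^s\lfloor mb_i\rfloor B_i|$ defines a birational map for all integers $m\geq m_1$, and
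\item when all $b_i\geq\delta$, $|-mK_X-\sum_{i=1}^s\lceil mb_i\rceil B_i|$ defines a birational map for all integers $m\geq m_2$, and so does $|\lfloor-m(K_X+B)\rfloor|$ if in addition all $B_i\geq0$.
\end{enumerate}
\end{thm}

The result on the set of volumes \cite[Theorem 1.4]{HL20} is neither used nor reproved here.

\begin{rem}
The finiteness of $\Gamma$ enters our proof only through $\eta_r(\Gamma)>0$. In Section 5 we show that, for an arbitrary set $\Gamma\subset[0,+\infty)$, Theorem \ref{thm: main} holds for all $d$ and $\epsilon$ if and only if $\eta_k(\Gamma)>0$ for all $k$.
\end{rem}

The techniques behind the two lemmas are known. Testing pseudo-effectivity on curves in Mori fiber spaces goes back to Batyrev \cite{Bat92}, and was developed by Araujo \cite{Ara10} and Lehmann \cite{Leh12}. For terminal threefolds, Araujo used the boundedness of Fano varieties to obtain integral classes of bounded degree \cite[Section 6]{Ara10}, and Lemma \ref{lem: test} is the analogue in our setting. Applying BAB to a general fiber in order to control a pseudo-effective threshold is a method of Fujita and Di Cerbo (see \cite{DiC17}). The closest argument to ours is its use by Han and Li in the proof of \cite[Theorem 1.3]{HLi20}, which concerns thresholds of nef and big divisors. Lemma \ref{lem: birational} rests on the standard Hilbert polynomial argument for non-vanishing. What we add is the observation that these methods apply directly to the rounded divisors, and are enough to prove Theorem \ref{thm: main}.

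We also mention Birkar's effective birationality theorem for nef and big Weil divisors \cite[Theorem 1.1]{Bir23}. When $\Gamma\subset\Qq$, it can be applied to a bounded multiple of $-(K_X+B)$ on a minimal model. We make no use of it.

\medskip

\noindent\textit{Structure of the paper}. Section 2 fixes conventions and recalls standard facts. Section 3 contains the two lemmas, and Section 4 deduces Theorem \ref{thm: main} and Theorem \ref{thm: volume} from them. Section 5 discusses infinite coefficient sets.

\section{Preliminaries}

Throughout Sections 2--4, $d$ and $\epsilon$ are fixed, and $n,r$ are the integers of Theorem \ref{thm: BAB}.

\subsection{Pairs and divisors}

We use the standard terminology of \cite{BCHM10,Bir21}. A pair is \emph{$\epsilon$-lc} if all its log discrepancies are at least $\epsilon$. A \emph{Weil divisor} has integer coefficients.

\begin{defn}
Let $D$ be an $\Rr$-divisor, not necessarily $\Rr$-Cartier, on a normal projective variety. It is \emph{big} if $D\sim_{\Rr}A+E$ with $A$ an ample $\Rr$-divisor and $E\geq0$. It is \emph{pseudo-effective} if $D+A$ is big for every ample $\Rr$-divisor $A$. For $\Rr$-Cartier divisors these are the usual notions.
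\end{defn}

\begin{defn}
We denote by $\Ff(d,\epsilon)$ the set of $\Qq$-factorial varieties $X$ which satisfy condition (1) of Theorem \ref{thm: main}. Any such $X$ is of Fano type, and $-K_X\sim_{\Rr}\Delta$ is big.
\end{defn}

\begin{rem}\label{rem: Q-factorial}
Let $X$ satisfy condition (1) of Theorem \ref{thm: main}, and let $\pi:X'\to X$ be a small $\Qq$-factorialization \cite[Corollary 1.4.3]{BCHM10}. If $D\sim_{\Rr}A+E$ as above, then the strict transforms satisfy $D'\sim_{\Rr}\pi^*A+E'$. Hence strict transforms of big divisors are big and, taking limits, strict transforms of pseudo-effective divisors are pseudo-effective. In particular $X'\in\Ff(d,\epsilon)$. As $\pi$ is small, roundings, spaces of sections and volumes do not change. It is therefore enough to prove Theorem \ref{thm: main} and Theorem \ref{thm: volume} for $X\in\Ff(d,\epsilon)$.
\end{rem}

\subsection{Minimal models}\label{subsec: MMP}

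Let $X\in\Ff(d,\epsilon)$ and let $D$ be an $\Rr$-divisor on $X$. By \cite[Corollary 1.3.2]{BCHM10} (cf. \cite[Corollary 2.9]{PS09}), there is a $D$-MMP $X\dashrightarrow Y$ which terminates, with $Y$ projective and $\Qq$-factorial. We denote pushforwards to $Y$ by a subscript. If $D$ is pseudo-effective, then $D_Y$ is nef. If not, there is a contraction $Y\to Z$ such that $\dim Z<d$, $\rho(Y/Z)=1$, and $-D_Y$ is ample over $Z$. In both cases $p^*D\geq q^*D_Y$ on any common resolution $p:W\to X$, $q:W\to Y$.

Since $K_X+\Delta\sim_{\Rr}0$, the negativity lemma gives $p^*(K_X+\Delta)=q^*(K_Y+\Delta_Y)$. Pushforwards of big divisors are big, so $Y\in\Ff(d,\epsilon)$. In particular, $Y$ is $\epsilon$-lc and $-K_Y$ is big.

\subsection{Bounded families}

\begin{rem}\label{rem: forms of BAB}
Birkar's theorem states that the varieties satisfying condition (1) of Theorem \ref{thm: main} form a bounded family, as do the $\epsilon$-lc Fano varieties of any given dimension \cite[Theorem 1.1, Corollary 1.2]{Bir21}. Theorem \ref{thm: BAB} is the usual restatement of the second assertion (see e.g. \cite[Lemma 3.18]{BQ26}). We recall how it is obtained.

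Let $e:=\dim F$. Boundedness gives a very ample divisor $A$ on $F$ with $A^e$ and $-K_F\cdot A^{e-1}$ bounded. Then $(-K_F)^e$ is bounded by the Hodge index inequalities, and the Cartier index of $K_F$ is bounded by \cite[Lemma 2.25]{Bir19}. So a fixed multiple $N$ of $-K_F$ is base-point-free \cite[Theorem 1.1]{Kol93}, and $(d+1)N$ is very ample by Kawamata-Viehweg vanishing and Castelnuovo-Mumford regularity \cite[Example 1.8.22]{Laz04}.
\end{rem}

\subsection{Non-vanishing}

The following lemma is standard (cf. \cite[Section 9.4]{Laz04}).

\begin{lem}\label{lem: nonvanishing}
Let $W$ be a smooth projective variety of dimension $d$, $M$ a big Cartier divisor, and $H$ a nef and big Cartier divisor on $W$. Then $|K_W+M+jH|\neq\emptyset$ for some $j\in\{0,\dots,d\}$.
\end{lem}

\begin{proof}
Write $M\sim_{\Qq}A+E$ with $A$ ample and $E\geq0$, and let $\mathcal J\neq0$ be the multiplier ideal of $E$. The function
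$$P(j):=\chi\big(W,\mathcal O_W(K_W+M+jH)\otimes\mathcal J\big)$$
is a polynomial of degree $d$, with leading coefficient $H^d/d!>0$. So $P(j)\neq0$ for some $j\in\{0,\dots,d\}$. As $M+jH-E$ is ample, the sheaf above has no higher cohomology by Nadel vanishing \cite[Theorem 9.4.8]{Laz04}. Hence it has a non-zero section.
\end{proof}

\section{Pseudo-effective divisors on Fano type varieties}

In this section we prove a criterion for pseudo-effectivity and a criterion for birationality. The divisor $B$ appears in neither.

\begin{lem}\label{lem: test}
Let $X\in\Ff(d,\epsilon)$, and let $G$ be an $\Rr$-divisor on $X$ which is not pseudo-effective. Then there is an $\Rr$-linear function $\ell$ on the space of $\Rr$-divisors on $X$ such that
\begin{enumerate}
\item $\ell(G)<0$ and $\ell(-K_X)\leq r$,
\item $\ell(D)\in\Zz$ if $D$ is a Weil divisor, and
\item $\ell(D)>0$ if $D$ is big, and $\ell(D)\geq0$ if $D$ is pseudo-effective.
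\end{enumerate}
\end{lem}

\begin{proof}
A $G$-MMP $X\dashrightarrow Y$ ends with a contraction $Y\to Z$ as in Section \ref{subsec: MMP}. Since $-K_Y$ is big and $\rho(Y/Z)=1$, $-K_Y$ is ample over $Z$. Since $Y$ is $\epsilon$-lc, a general fiber $F$ is an $\epsilon$-lc Fano variety, of dimension $e\geq1$ say, with $K_F=K_Y|_F$. Define
$$\ell(D):=D_Y\cdot(-nK_Y)^{e-1}\cdot F.$$
By generic flatness, $\ell$ does not depend on the general fiber $F$. By Theorem \ref{thm: BAB}, $-nK_F$ is very ample, so $\ell(D)=D_Y\cdot C$, where $C\subset F$ is the curve cut out by $e-1$ general members of $|-nK_F|$.

As $-G_Y$ is ample over $Z$, we have $\ell(G)<0$. Moreover $\ell(-K_X)=\frac{1}{n}(-nK_F)^e\leq r$. This proves (1).

As $Y$ is normal and $F$ is general, $F\cap\Sing Y$ has codimension at least $2$ in $F$, so $C$ does not meet $\Sing Y$. Every Weil divisor on $Y$ is therefore Cartier near $C$. This proves (2).

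If $D$ is big, then $D_Y\sim_{\Rr}A+E$ with $A$ ample and $E\geq0$. Computing $\ell$ on a general fiber which is not contained in $\Supp E$, we get $\ell(D)\geq A\cdot C>0$. The second half of (3) follows by taking limits.
\end{proof}

\begin{lem}\label{lem: birational}
Let $X\in\Ff(d,\epsilon)$, and let $L$ be a Weil divisor on $X$ such that $L+(d+1)nK_X$ is pseudo-effective. Then $|L|$ defines a birational map.
\end{lem}

\begin{proof}
Run a $(-K_X)$-MMP $X\dashrightarrow Y$, and take a common resolution $p:W\to X$, $q:W\to Y$. By the base-point-free theorem, the nef and big divisor $-K_Y$ defines a crepant birational morphism from $Y$ onto an $\epsilon$-lc Fano variety. Thus, by Theorem \ref{thm: BAB}, $H:=-nq^*K_Y$ is a Cartier divisor, and $|H|$ is free and defines a birational morphism. We also have $-np^*K_X\geq H$. In the sum
$$p^*\big(L+(d+1)nK_X\big)+(d+1)(-np^*K_X-H)+p^*(-K_X),$$
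the first two terms are pseudo-effective and the last one is big. The sum equals $p^*(L-K_X)-(d+1)H$, so its round-up
$$M:=\lceil p^*(L-K_X)\rceil-(d+1)H$$
is big. By Lemma \ref{lem: nonvanishing} and $|H|\neq\emptyset$, we have $|K_W+M+dH|\neq\emptyset$. Adding $H$ once more, we see that
$$|K_W+M+(d+1)H|=|K_W+\lceil p^*(L-K_X)\rceil|$$
defines a birational map. The pushforward of this divisor to $X$ is $L$, so $|L|$ defines a birational map.
\end{proof}

\section{Proofs of Theorem \ref{thm: main} and Theorem \ref{thm: volume}}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Remark \ref{rem: Q-factorial}, we may assume that $X\in\Ff(d,\epsilon)$. Let $\eta:=\eta_r(\Gamma)$. Since $\Gamma$ is finite, so is the set in \eqref{eq: gap}, and hence $\eta>0$. Every non-zero $b\in\Gamma$ satisfies $b\geq\eta$: if $j$ is the largest integer with $jb<1$, then $\eta\leq1-jb\leq b$. Therefore
\begin{equation}\label{eq: rounding}
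c_i\leq\lceil mb_i\rceil\leq\Big(m+\frac{1}{\eta}\Big)b_i\qquad\text{for every }i.
\end{equation}

Define $m_0$ by \eqref{eq: m0}, let $m\geq m_0$, and put
$$L:=-mK_X-\sum_{i=1}^sc_iB_i,\qquad G:=L+(d+1)nK_X.$$
By Lemma \ref{lem: birational}, it suffices to show that $G$ is pseudo-effective. Suppose that it is not, and let $\ell$ be given by Lemma \ref{lem: test}. Then $a:=\ell(-K_X)$ belongs to $\{1,\dots,r\}$. Each $\ell(B_i)$ is a non-negative integer, so $\ell(B)=\sum_ib_i\ell(B_i)$ is a sum of elements of $\Gamma$. Since $-(K_X+B)$ is big, $\ell(B)<a$, and thus $a-\ell(B)\geq\eta$ by \eqref{eq: gap}. Now \eqref{eq: rounding} gives
$$\ell(G)\geq m\big(a-\ell(B)\big)-\frac{\ell(B)}{\eta}-(d+1)na\geq m\eta-\frac{r}{\eta}-(d+1)nr\geq0,$$
which contradicts $\ell(G)<0$.

If all $B_i\geq0$, then $\lfloor-m(K_X+B)\rfloor\geq-mK_X-\sum_i\lceil mb_i\rceil B_i$, and the last assertion follows.
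\end{proof}

The proof of Theorem \ref{thm: main} is now complete. For Theorem \ref{thm: volume} we replace Lemma \ref{lem: test} with Siu's inequality \cite[Theorem 2.2.15, Example 2.2.47]{Laz04}: if $P$ and $N$ are nef $\Rr$-divisors on a projective variety of dimension $d$ and $P^d>dP^{d-1}\cdot N$, then $P-N$ is big. Step 1 below is a variant of \cite[Theorem 3.2]{HL20}.

\begin{proof}[Proof of Theorem \ref{thm: volume}]
We may assume that $X\in\Ff(d,\epsilon)$. Put $D:=-(K_X+B)$.

\medskip

\noindent\textbf{Step 1}. We find $t=t(d,\epsilon,v)>0$ such that $D+tK_X$ is big.

Since $X$ lies in a bounded family (Remark \ref{rem: forms of BAB}), it has a very ample divisor $A$ such that $S:=(d+1)A$ satisfies $S^d\leq c$ for some $c=c(d,\epsilon)$. Run a $D$-MMP $X\dashrightarrow Y$, and take a common resolution $p:W\to X$, $q:W\to Y$. Lemma \ref{lem: nonvanishing} with $M=H=p^*A$ shows that $K_X+S$ is pseudo-effective.

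The divisor $P:=q^*D_Y$ is nef, $P\leq p^*D$, and $P^d=\vol(D_Y)\geq v$. The difference
$$p^*S-P=p^*(K_X+S)+p^*B+(p^*D-P)$$
is pseudo-effective. Intersecting it with products of the nef divisors $P$ and $p^*S$ gives
$$P^{d-1}\cdot p^*S\leq\dots\leq(p^*S)^d\leq c.$$
Let $t:=\frac{v}{2dc}$. By Siu's inequality, $P-tp^*S$ is big. Hence so are $D-tS$ and $D+tK_X=(D-tS)+t(K_X+S)$.

\medskip

\noindent\textbf{Step 2}. We apply Lemma \ref{lem: birational}.

Let $L$ be $\lceil mD\rceil$, $-mK_X-\sum_i\lfloor mb_i\rfloor B_i$ or $-mK_X-\sum_i\lceil mb_i\rceil B_i$ in cases (1), (2) and (3) respectively. Put $\lambda:=0$ in the first two cases and $\lambda:=1/\delta$ in the third. Then $L-mD-\lambda K_X$ is pseudo-effective. This is clear in the first two cases, and in the third
$$L-mD-\lambda K_X=\lambda D+\sum_{i=1}^s\big(\lambda b_i+mb_i-\lceil mb_i\rceil\big)B_i$$
with $\lambda b_i\geq1$. Adding $m(D+tK_X)$, we find that $L+(mt-\lambda)K_X$ is pseudo-effective. As $-K_X$ is big, Lemma \ref{lem: birational} applies whenever $mt-\lambda\geq(d+1)n$. So we may take
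$$m_1:=\Big\lceil\frac{(d+1)n}{t}\Big\rceil,\qquad m_2:=\Big\lceil\frac{(d+1)n+1/\delta}{t}\Big\rceil.$$
If all $B_i\geq0$ in case (3), then $\lfloor mD\rfloor\geq L$, which gives the last assertion.
\end{proof}

\section{Examples}

Let $\Gamma\subset[0,+\infty)$ be an arbitrary set. The proof of Theorem \ref{thm: main} applies without change whenever $\eta_r(\Gamma)>0$. In this section we exhibit infinite sets with $\eta_k(\Gamma)>0$ for all $k$, and we show that this condition cannot be weakened.

\subsection{Infinite coefficient sets}

\begin{ex}
Suppose that $\Gamma$ satisfies the ascending chain condition (ACC) and that its non-zero elements are at least $\delta>0$. An example is $\Gamma=\{\frac12+\frac1j\mid j=2,3,\dots\}$. A sum as in \eqref{eq: gap} has at most $k/\delta$ non-zero terms, so these sums form an ACC set. Thus for each $a\leq k$ there is a largest sum below $a$, and $\eta_k(\Gamma)>0$. Hence Theorem \ref{thm: main} holds for $\Gamma$.
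\end{ex}

\subsection{Necessity of the gap}

The next example extends the examples on $\mathbb P^1$ in \cite[Section 6]{HL20}.

\begin{ex}
Suppose that $\eta_k(\Gamma)=0$ for some $k$. Then some positive integer $a\leq k$ is a limit of smaller sums of elements of $\Gamma$. Let $X:=\mathbb P^{2a-1}$. Taking $\Delta$ to be one half of a smooth hypersurface of degree $4a$, we see that $X\in\Ff(2a-1,\frac12)$.

Given a positive integer $m$, choose $b_1,\dots,b_s\in\Gamma$ with $0<a-\sum_ib_i<\frac{1}{2m}$, and let $B_1,\dots,B_s$ be quadrics. Then $-(K_X+\sum_ib_iB_i)$ is ample, while
$$\deg\Big(-mK_X-\sum_{i=1}^s\lceil mb_i\rceil B_i\Big)\leq2m\Big(a-\sum_{i=1}^sb_i\Big)<1.$$
This Weil divisor has non-positive degree, so it does not define a birational map. As $m$ is arbitrary, Theorem \ref{thm: main} fails for $\Gamma$ with $d=2a-1$ and $\epsilon=\frac12$.
\end{ex}

\end{document}
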